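\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Jet schemes of quasi-ordinary singularities]{A short proof of the Cobo--Mourtada theorem on jet schemes of quasi-ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobo and Mourtada determined the irreducible components of the space of $m$-jets centered in the singular locus of a quasi-ordinary surface. We give a short proof of their theorem. A count of equations and Krull's theorem show that the codimensions of the candidate components decide which of them are components, and a convexity argument turns this criterion into their combinatorial one. The proof is the same for quasi-ordinary hypersurfaces of any dimension. It also shows that, in one case, redundant terms must be removed from the list given in their preprint.
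\end{abstract}

\maketitle

\section{Introduction}

An irreducible quasi-ordinary hypersurface singularity $(X,0)\subset(\C^{d+1},0)$ is parametrized by a fractional power series $z=\zeta(x_1,\ldots,x_d)$. As for a plane branch, finitely many exponents $\lambda_1,\ldots,\lambda_g$ of this series control the topology of the germ (\cite{Gau}, \cite{Lip}). One may ask how they control the jet scheme $X_m$, whose points are the solutions modulo $t^{m+1}$ of the equation $f=0$ of $X$.

The components of the jet schemes over the singular locus were found by Mourtada for plane branches \cite{Mcur} and for toric surfaces \cite{Mtor}; see \cite{BBLBP} for the related problem on contact loci. For quasi-ordinary surfaces they were found by Cobo and Mourtada \cite[Theorems 1.1 and 4.24]{CM}. Their proof expands $f$ in its semi-roots and computes generators of the ideals of the candidate components. It then proves the inclusions among the candidates case by case on these generators, and excludes the other inclusions by induction on $m$.

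In this paper we prove their theorem without computing any of these ideals, and for every $d$. Fix $m\geq1$, and let $\pi_m:X_m\to X$ send a jet to its center. Let $D_m^\nu\subset X_m$ be the set of jets with $\ord x_i=\nu_i$ for all $i$, and let $C_m^\nu$ be its closure. The characteristic exponents determine lattices $N_j$, integers $e_j$, vectors $\delta_j$, linear forms $l_1\leq\cdots\leq l_g$ on $\sigma=\R^d_{\geq0}$, and subsets $\sigma_{Sing}$ and $\sigma_{Reg,j}$ of $\sigma$ (see Section \ref{secQO}). Let $j(m,\nu)$ be the last index $j\geq1$ with $l_j(\nu)\leq m$, and $j'(m,\nu)$ the last with $l_j(\nu)+e_j\leq m$, each being $0$ if there is no such index. Put
\begin{gather*}
A_m=\{\nu\in\sigma_{Sing}\cap\{0,\ldots,m+1\}^d\ :\ \nu\in N_{j(m,\nu)}\},\\
c(\nu)=\nu_1+\cdots+\nu_d+\lfloor m/e_j\rfloor+1-\pair\nu{\delta_j},\qquad j=j(m,\nu).
\end{gather*}
For distinct $\mu,\nu\in A_m$ write $\mu\prec\nu$ if $\nu-\mu$ lies in the convex hull of $\sigma_{Reg,j'(m,\mu)}$. Let $F_m$ be the set of $\nu\in A_m$ for which there is no $\mu\prec\nu$. Inequalities between vectors are meant coordinatewise.

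\begin{The}\label{main}
For $\nu\in A_m$ the set $C_m^\nu$ is irreducible, of codimension $c(\nu)$ in the space of $m$-jets of $\C^{d+1}$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $C_m^\nu$ is an irreducible component of $\pi_m^{-1}(X_{Sing})$;
\item[(b)] $c(\mu)\geq c(\nu)$ for all $\mu\in A_m$ with $\mu\leq\nu$;
\item[(c)] $\nu\in F_m$.
\end{enumerate}
Moreover $F_m\subset[0,m]^d$, and the decomposition into irreducible components, without repetitions, is
\[\pi_m^{-1}(X_{Sing})=\bigcup_{\nu\in F_m}C_m^\nu.\]
\end{The}

For $d=2$ this decomposition is the theorem of Cobo and Mourtada, with one correction. They use $\sigma_{Reg,j}$ itself where we use its convex hull. The two differ only when $\lambda_1=(\frac1{n_1},\frac1{n_1})$ and $j=1$, and in that case the convex hull is necessary (Remark \ref{correction}). All references to \cite{CM}, including this one, are to the arXiv version of January 2017; we have not compared it with the journal version. We do not revisit the applications to the topological type and to the log canonical threshold given there.

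The key step is the following statement, which concerns all the jets with $\ord x_i\geq\mu_i$ at once.

\begin{Pro}\label{key}
For $\mu\in A_m$, the closed set $Y_m^\mu=\bigcup_{\nu\geq\mu}D_m^\nu$ is defined set-theoretically by at most $c(\mu)$ equations.
\end{Pro}

The reason is that $\ord f$ takes few values on such jets, and the coefficient of $t^v$ in $f$ is needed as an equation only if $v$ is one of these values. The equivalence of (a) and (b) follows at once from Krull's theorem. The equivalence of (b) and (c) comes from writing $c$ as a maximum of affine functions.

The sets $C_m^\nu$, the combinatorial data, the codimension formula for $d=2$ and the use of codimensions to exclude inclusions are due to Cobo and Mourtada. Reading the order of $f$ along an arc from its contact with the roots of $f$ is classical for plane curves (see \cite[Chapter 4]{Wall}, and \cite{Gui} for arc spaces). For quasi-ordinary hypersurfaces of any dimension, Gonz\'alez P\'erez and Gonz\'alez Villa \cite{GG} found the possible orders of the semi-roots along arcs through the origin and, using a toric resolution, the motivic measures of the corresponding sets of arcs. Lemma \ref{order} and Proposition \ref{strata} below are close to their results. Playing a number of equations against the dimensions of strata is the method of Musta\c t\u a's irreducibility criterion \cite{Mus}. We have not found Proposition \ref{key}, the criterion (b), the convexity argument or the case $d>2$ in the literature.

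Sections \ref{secJ} and \ref{secQO} fix the notation for jets and for quasi-ordinary singularities. The only results on these singularities that we assume are the Abhyankar--Jung theorem and the existence of characteristic exponents. Section \ref{secMain} proves Theorem \ref{main}, except for a numerical statement which is proved in Section \ref{secTech}.

\section{Jet schemes}\label{secJ}

Let $U=\{x\in\C^d:|x_i|<\varepsilon\text{ for all }i\}$, and let $X\subset U\times\C$ be the zero set of a holomorphic function $f(x,z)$. An \emph{arc} is an element $(x(t),z(t))$ of $\C[[t]]^{d+1}$ with $x(0)\in U$, and an \emph{$m$-jet} is an arc modulo $t^{m+1}$. The $m$-jets form a manifold $J_m$, whose coordinates are the coefficients $x_i^{(s)},z^{(s)}$ of $t^s$, for $0\leq s\leq m$. If we write $f(x(t),z(t))=\sum_vF^{(v)}t^v$, then
\[X_m=\{F^{(0)}=\cdots=F^{(m)}=0\}\subset J_m.\]
Only the underlying analytic sets matter here, and all codimensions are taken in $J_m$.

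The \emph{order vector} of an arc or a jet is $(\ord x_1,\ldots,\ord x_d)$. For an $m$-jet with $x_i=0$ we set $\ord x_i=m+1$. Thus every jet lifts to an arc with the same order vector, and the sets $D_m^\nu$, for $\nu\in\{0,\ldots,m+1\}^d$, partition $X_m$.

We use two standard facts. First, every irreducible component of the zero set of $k$ holomorphic functions on $J_m$ has codimension at most $k$ (Krull's theorem). Second, the closure of a difference of two analytic sets, such as $D_m^\nu$, is analytic, and it is irreducible if that difference is the image of a connected manifold under a holomorphic map.

\section{Quasi-ordinary singularities}\label{secQO}

Let $f\in\C\{x_1,\ldots,x_d\}[z]$ be an irreducible Weierstrass polynomial of degree $n\geq2$ whose discriminant is a monomial times a unit. By the Abhyankar--Jung theorem \cite{Abh}, $f$ has a root $\zeta=\sum\beta_\lambda x^\lambda$ in $\C\{x_1^{1/n},\ldots,x_d^{1/n}\}$.

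\begin{Lem}[{\cite[Proposition 1.3]{Gau}}]
There are exponents $\lambda_1\leq\cdots\leq\lambda_g$ of $\zeta$ with the following properties, where $M_0=\Z^d$ and $M_j=M_{j-1}+\Z\lambda_j$. Each index $n_j=[M_j:M_{j-1}]$ is at least $2$. Every exponent $\lambda$ of $\zeta$ lies in $M_g$, and it lies in $M_{j-1}$ unless $\lambda\geq\lambda_j$.
\end{Lem}

Put $e_j=n_{j+1}\cdots n_g$ for $0\leq j\leq g$, so that $e_g=1$. For $j<g$ let $\zeta_j$ be the sum of the terms of $\zeta$ with $\lambda\not\geq\lambda_{j+1}$, and let $\zeta_g=\zeta$. The exponents of $\zeta_j$ lie in $M_j$, and
\begin{equation}\label{trunc}
\zeta-\zeta_{j-1}=x^{\lambda_j}\cdot\text{unit}\qquad(1\leq j\leq g).
\end{equation}
Multiplying the $x_i^{1/n}$ by $n$-th roots of unity gives the conjugates of $\zeta$. They are the series $\omega\zeta=\sum\omega(\lambda)\beta_\lambda x^\lambda$, where $\omega$ runs over the characters of $M_g/M_0$. Exactly $e_{j-1}-e_j$ characters are trivial on $M_{j-1}$ and not on $M_j$, and for these
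\begin{equation}\label{diff}
\zeta-\omega\zeta=x^{\lambda_j}\cdot\text{unit}.
\end{equation}
In particular the $\omega\zeta$ are distinct. Since $\omega\zeta_j$ depends only on the restriction of $\omega$ to $M_j$, we get
\begin{equation}\label{prod}
\prod_\omega(z-\omega\zeta)=f,\qquad\prod_\omega(z-\omega\zeta_j)=f_j^{e_j}\quad\text{with }f_j\in\C\{x\}[z].
\end{equation}

As in \cite{CM}, $X$ is a small representative of the germ. Precisely, we take any $\varepsilon$ such that, for $|x_i^{1/n}|<\varepsilon^{1/n}$, the series $\zeta$ converges and the units in \eqref{trunc} and \eqref{diff} do not vanish.

\subsection{Definitions and notations}

Let $N_j\subset\Z^d$ be the lattice dual to $M_j$. Starting from $\lambda_0=\gamma_0=0$ and $n_0=1$, define
\[\gamma_{j+1}=n_j\gamma_j+\lambda_{j+1}-\lambda_j,\qquad\delta_j=\sum_{k=1}^j(n_k-1)\gamma_k,\qquad l_j(\nu)=n_je_j\pair\nu{\gamma_j}.\]
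By induction, $\gamma_j=\lambda_j+\delta_{j-1}$ and $n_j\gamma_j=\lambda_j+\delta_j$. Hence, for $1\leq j\leq g$,
\[M_j=M_{j-1}+\Z\gamma_j,\qquad n_j\gamma_j\in M_{j-1},\qquad\delta_j\in M_j,\qquad\gamma_j\geq n_{j-1}\gamma_{j-1}.\]
Also $l_j(\nu)-l_{j-1}(\nu)=e_{j-1}\pair\nu{\lambda_j-\lambda_{j-1}}$, so $0=l_0\leq l_1\leq\cdots\leq l_g$ on $\sigma$. We set $l_{g+1}(\nu)=\pair\nu{\lambda_{g+1}}=\infty$ and $|\nu|=\nu_1+\cdots+\nu_d$. We write $\gamma_j^{(i)}$ and $\delta_j^{(i)}$ for the $i$-th coordinates of $\gamma_j$ and $\delta_j$.

\begin{Defi}
For $0\leq j\leq g$ let
\begin{gather*}
\sigma_{Reg,j}=\Big\{\nu\in\sigma:\sum_{i\,:\,\nu_i>0}n_j\gamma_j^{(i)}\leq1\Big\},\qquad\sigma_{Sing}=\sigma\setminus\sigma_{Reg,g},\\
I_j=\{i:n_j\gamma_j^{(i)}\leq1\},\qquad K_j=\{i:\gamma_j^{(i)}=0\}.
\end{gather*}
The convex hull of $\sigma_{Reg,j}$ is the face $\tau_j=\{\nu\in\sigma:\nu_i=0\text{ for }i\notin I_j\}$ of $\sigma$.
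\end{Defi}

Note that if $\mu\in\sigma_{Sing}$ and $\nu\geq\mu$, then $\nu\in\sigma_{Sing}$.

\begin{Lem}\label{coord}
We have $\{1,\ldots,d\}=I_0=K_0\supset I_1\supset K_1\supset\cdots\supset I_g\supset K_g$, and $n_j\gamma_j^{(i)}=1$ for $i\in I_j\setminus K_j$. Moreover $i\in I_j$ if and only if $\delta_j^{(i)}<1$.
\end{Lem}

\begin{proof}
Fix $i$ and put $a_j=n_j\gamma_j^{(i)}$. Then $a_{j+1}\geq2a_j$, and the first nonzero $a_j$ is an integer because $n_j\gamma_j\in\Z^d+\sum_{k<j}\Z\gamma_k$. So if $a_j\leq1$, then $a_j\in\{0,1\}$ and $a_k=0$ for $k<j$, whence $\delta_j^{(i)}=(1-1/n_j)a_j<1$. If $a_j>1$, then $a_j\geq2$ and $\delta_j^{(i)}\geq a_j/2\geq1$.
\end{proof}

Since these sets are nested, we may number the variables so that every $I_j$ and every $K_j$ is a final segment of $\{1,\ldots,d\}$.

\section{Jet schemes of quasi-ordinary singularities}\label{secMain}

We first compute the order of $f$ along an arc, which describes each $D_m^\nu$. Then we count equations and prove Theorem \ref{main}. Finally we compare the statement with that of \cite{CM}.

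\subsection{Description of the sets $C_m^\nu$}

For $\nu\in\Z^d_{\geq0}$ consider the increasing bijection of $[0,\infty]$ given by
\[\phi_\nu(r)=r+\sum_{j=1}^g(e_{j-1}-e_j)\min\{r,\pair\nu{\lambda_j}\}.\]
It has slope $e_j$ between $\pair\nu{\lambda_j}$ and $\pair\nu{\lambda_{j+1}}$. So it sends $\pair\nu{\lambda_j}$ to $l_j(\nu)$, and
\begin{equation}\label{inv}
\phi_\nu^{-1}(v)=v/e_j-\pair\nu{\delta_j}\qquad\text{for }l_j(\nu)\leq v<l_{j+1}(\nu).
\end{equation}

Take an arc with order vector $\nu$. A \emph{determination} is a choice of units $u_i\in\C[[t]]$ with $x_i=t^{\nu_i}u_i^n$. The substitution $x_i^{1/n}=t^{\nu_i/n}u_i$ turns $\zeta$ and the $\zeta_j$ into elements of $\C[[t^{1/n}]]$, and $\zeta_j\in\C[[t]]$ if $\nu\in N_j$. As the determination varies, $\zeta$ runs through all the $\omega\zeta$.

\begin{Lem}\label{order}
Take an arc with order vector $\nu\in\Z^d_{\geq0}$, and let $\kappa$ be the maximum of $\ord(z-\zeta)$ over all determinations.
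\begin{enumerate}
\item[(i)] $\ord f=\phi_\nu(\kappa)$.
\item[(ii)] If $0\leq j\leq g$ and $\ord f<l_{j+1}(\nu)$, then $e_j$ divides $\ord f$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a determination attaining $\kappa$. For $\omega$ as in \eqref{diff} we have $\ord(z-\omega\zeta)\geq\min\{\kappa,\pair\nu{\lambda_j}\}$. Equality is automatic if the two numbers differ, and it follows from the maximality of $\kappa$ if they agree. Summing over $\omega$ gives (i).

In (ii) we have $\kappa<\pair\nu{\lambda_{j+1}}=\ord(\omega\zeta-\omega\zeta_j)$ for every $\omega$. Hence $\ord(z-\omega\zeta)=\ord(z-\omega\zeta_j)$, and \eqref{prod} gives $\ord f=e_j\ord f_j$.
\end{proof}

\begin{Pro}\label{strata}
Let $\nu\in\{0,\ldots,m+1\}^d$. Then $D_m^\nu\neq\emptyset$ if and only if $\nu\in N_{j(m,\nu)}$. In that case $C_m^\nu$ is irreducible, of codimension $|\nu|+\lfloor\phi_\nu^{-1}(m)\rfloor+1=c(\nu)$.
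\end{Pro}

\begin{proof}
Put $j=j(m,\nu)$ and $r=\phi_\nu^{-1}(m)$, so that $\pair\nu{\lambda_j}\leq r<\pair\nu{\lambda_{j+1}}$ and $r\leq m$. By Lemma \ref{order}, an arc with order vector $\nu$ has its $m$-jet in $X_m$ if and only if $\ord(z-\zeta)>r$ for some determination.

Suppose $\nu\notin N_j$, and let $k\leq j$ be the first index with $\nu\notin N_k$. For every determination $z-\zeta_{k-1}$ lies in $\C[[t]]$, while $\zeta-\zeta_{k-1}$ has order $\pair\nu{\lambda_k}\notin\Z$. So $\ord(z-\zeta)\leq\pair\nu{\lambda_k}\leq r$, and $D_m^\nu$ is empty.

Suppose $\nu\in N_j$. Then $\zeta_j\in\C[[t]]$ and $\ord(\zeta-\zeta_j)>r$. So $D_m^\nu$ consists of the $m$-jets of the arcs
\[x_i=t^{\nu_i}u_i^n,\qquad z=\zeta_j+t^{\lfloor r\rfloor+1}h.\]
Here $h$ and the $u_i$ may be taken to be polynomials of degree at most $m$, subject only to $u_i(0)\neq0$, and to $|u_i(0)|^n<\varepsilon$ when $\nu_i=0$. These parameters form a connected manifold, so $C_m^\nu$ is irreducible. Forgetting $z$ maps $D_m^\nu$ onto the set of all jets $x$ with order vector $\nu$, which has codimension $|\nu|$. Each fiber is a finite union of affine subspaces of codimension $\lfloor r\rfloor+1$, given by the determinations of one fixed lift of $x$. This gives the codimension, which equals $c(\nu)$ by \eqref{inv}.
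\end{proof}

The next lemma is a form of Lipman's description of the singular locus \cite[Theorem 7.3]{Lip}.

\begin{Lem}\label{sing}
$\pi_m^{-1}(X_{Sing})=\bigcup_{\nu\in A_m}D_m^\nu=\bigcup_{\nu\in A_m}C_m^\nu$.
\end{Lem}

\begin{proof}
For $P\in X$ define $\chi\in\{0,1\}^d$ by $\chi_i=1$ if and only if $x_i(P)=0$. The order vector of a jet centered at $P$ lies in $\sigma_{Sing}$ exactly when $l_g(\chi)>1$. Since $\pi_m^{-1}(X_{Sing})$ is closed, it is enough by Proposition \ref{strata} to show that $P$ is smooth if and only if $l_g(\chi)\leq1$.

If $P$ is smooth, a general line through $P$ has order vector $\chi$ and $\ord f=1$. As $e_{g-1}\geq2$, Lemma \ref{order}(ii) gives $l_g(\chi)\leq1$. Conversely, if $l_g(\chi)=0$, then no $x^{\lambda_j}$ vanishes at $P$, so $\partial f/\partial z(P)\neq0$ by \eqref{diff}. If $0<l_g(\chi)\leq1$, then $j(1,\chi)=g$ and $0<\pair\chi{\gamma_g}<1$, so $D_1^\chi=\emptyset$. Thus the $1$-jet $P+t(\chi,0)$ is not in $X_1$, and $df(P)\neq0$.
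\end{proof}

\subsection{Inclusions among the $C_m^\nu$}

\begin{proof}[Proof of Proposition \ref{key}]
Consider the equations
\[x_i^{(s)}=0\quad(s<\mu_i),\qquad\qquad F^{(v)}=0\quad(0\leq v\leq m,\ \phi_\mu^{-1}(v)\in\Z).\]
They hold on $Y_m^\mu$, and there are at most $|\mu|+\lfloor\phi_\mu^{-1}(m)\rfloor+1=c(\mu)$ of them. Conversely, take a solution and lift it to an arc with the same order vector $\nu\geq\mu$. Suppose that $v=\ord f$ is at most $m$, and choose $j$ with $l_j(\mu)\leq v<l_{j+1}(\mu)$. Then $j\leq j(m,\mu)$, so $\mu\in N_j$. Also $v<l_{j+1}(\nu)$, so $e_j$ divides $v$ by Lemma \ref{order}(ii). By \eqref{inv}, $\phi_\mu^{-1}(v)$ is an integer. Hence $F^{(v)}=0$ is one of our equations, which contradicts $\ord f=v$.
\end{proof}

The remaining ingredient involves no geometry, and we prove it in Section \ref{secTech}.

\begin{Pro}\label{num}
Let $\nu\in A_m$.
\begin{enumerate}
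\item[(i)] If $\mu\prec\nu$, then $c(\mu)<c(\nu)$.
\item[(ii)] If $c(\mu^0)<c(\nu)$ for some $\mu^0\in A_m$ with $\mu^0\leq\nu$, then $\nu\notin F_m$.
\item[(iii)] If some coordinate of $\nu$ equals $m+1$, then $\nu\notin F_m$.
\end{enumerate}
\end{Pro}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is in Proposition \ref{strata}. By Lemma \ref{sing}, the components of $\pi_m^{-1}(X_{Sing})$ are the maximal sets among the finitely many $C_m^\nu$, $\nu\in A_m$. Since $C_m^\mu\subset Y_m^\mu$, an inclusion $C_m^\nu\subset C_m^\mu$ forces $\mu\leq\nu$. In particular the $C_m^\nu$ are pairwise distinct.

If (a) fails, then $C_m^\nu\subsetneq C_m^\mu$ for some $\mu\in A_m$. So $\mu\leq\nu$ and $c(\mu)<c(\nu)$, and (b) fails. Conversely, let $\mu\in A_m$ satisfy $\mu\leq\nu$ and $c(\mu)<c(\nu)$. Then $C_m^\nu$ lies in a component of $Y_m^\mu\subset\pi_m^{-1}(X_{Sing})$. By Proposition \ref{key} and Krull's theorem, this component has codimension at most $c(\mu)$. So it is strictly larger than $C_m^\nu$, and (a) fails.

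Parts (i) and (ii) of Proposition \ref{num} show that (b) and (c) are equivalent, and part (iii) shows that $F_m\subset[0,m]^d$.
\end{proof}

The individual inclusions of \cite[Propositions 4.19 and 4.21]{CM} were not needed, but they follow in the same way.

\begin{Cor}
If $\mu\prec\nu$, then $C_m^\nu\subset C_m^\mu$.
\end{Cor}

\begin{proof}
The conditions $\ord x_i\leq\mu_i$, for $i\notin I_{j'(m,\mu)}$, define an open subset of $Y_m^\mu$. It has codimension at most $c(\mu)$ at each of its points, and it is the union of $D_m^\mu$ and the $D_m^\nu$ with $\mu\prec\nu$. The latter have codimension greater than $c(\mu)$, so $D_m^\mu$ is dense in it.
\end{proof}

\subsection{The case of surfaces}

We check that our $F_m$ is the set defined in \cite{CM}. As there, let $d=2$, order the variables lexicographically and assume $\zeta$ normalized. Then $\lambda_1^{(1)}>0$, and $n_1\lambda_1^{(1)}=1$ only if $\lambda_1=(\frac1{n_1},\frac1{n_1})$. Let $\rho_1,\rho_2$ be the edges of $\sigma$. By Lemma \ref{coord}, for $j\geq1$,
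\[\sigma_{Reg,j}=\begin{cases}
\rho_1\cup\rho_2&\text{if $j=1$ and $\lambda_1=(\frac1{n_1},\frac1{n_1})$},\\
\rho_2&\text{in the other cases with $n_j\gamma_j^{(2)}\leq1$},\\
\{0\}&\text{if $n_j\gamma_j^{(2)}>1$}.
\end{cases}\]
These are the sets of \cite[\S3.2]{CM}, where the condition $n_j\gamma_j^{(2)}\leq1$ is written $j\leq g_2$. The index $j'(m,\nu)$ is specified there by $l_j(\nu)+e_j\leq m<l_{j+1}(\nu)+e_{j+1}$. When two of the $l_j(\nu)$ coincide this can have several solutions, and we take the largest.

The set of candidates called $H_m\cup L_m$ in \cite[Definition 4.9]{CM} is $A_m\cap[0,m]^2$. Its subset $L_m^<$ is defined by $l_k(\nu)+e_k\leq m$, where $k$ is the last index with $l_k(\nu)=l_1(\nu)$. This condition is equivalent to $j'(m,\nu)\geq1$. Indeed, suppose $l_j(\nu)+e_j\leq m$ with $j\geq1$. If $j\leq k$, then $l_k(\nu)+e_k\leq l_j(\nu)+e_j$. If $j>k$, then $\nu\in N_{k+1}$, so $l_k(\nu)+e_k\leq l_{k+1}(\nu)\leq m$.

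The remaining candidates thus form the set $B$ on which $j'=0$. A candidate lying above an element of $B$ is in $B$, and on $B$ the relation $\prec$ is the strict product order, since $\tau_0=\sigma$. In \cite[Definitions 4.20 and 4.22]{CM} one first replaces $B$ by its set $P_m$ of minimal elements, and then takes the minimal elements of $P_m\cup L_m^<$. The first step does not affect the result, because a vector preceded by an element of $B$ is preceded by an element of $P_m$. Hence the two definitions of $F_m$ agree, provided that $\rho_1\cup\rho_2$ is replaced by its convex hull $\sigma$.

\begin{Rem}\label{correction}
Without this replacement one gets a set containing $F_m$, so the union in Theorem \ref{main} is unchanged, but its terms need not all be components. Take $f=z^2-x_1x_2$ and $m=3$. The only other element of $A_3$ below $(2,2)$ is $(1,1)$, and $j'(3,(1,1))=1$. Their difference is not in $\rho_1\cup\rho_2$, so $(2,2)$ would be kept. However, $C_3^{(2,2)}$ has codimension $6$, while $\pi_3^{-1}(0)$ is the zero set of the five functions $x_1^{(0)},x_2^{(0)},z^{(0)},F^{(2)},F^{(3)}$. So $C_3^{(2,2)}$ is not a component.
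\end{Rem}

\subsection{Example}

Let $\gamma_1=(\frac32,0)$, $\gamma_2=(\frac72,\frac32)$ and $\gamma_3=(\frac{29}4,\frac{13}4)$, as in \cite[\S4.4]{CM}. Then $n_1=n_2=n_3=2$, $\tau_1=\rho_2$, $\tau_2=\tau_3=\{0\}$, and
\[l_1=12\nu_1,\qquad l_2=14\nu_1+6\nu_2,\qquad l_3=\tfrac12(29\nu_1+13\nu_2).\]
The set $A_{28}$ consists of $(0,4)$, with $j'=3$; the vectors $(0,k)$ for $k\geq5$ and $(2,k)$ for $k\geq0$, with $j'=1$; and the vectors with $\nu_1\geq3$, with $j'=0$ (all coordinates being at most $29$). So $F_{28}=\{(0,4),(0,5),(2,0),(3,0)\}$, in agreement with \cite{CM}. The codimensions are $14$, $13$, $7$ and $7$.

\section{Technical results and proofs}\label{secTech}

For $0\leq j\leq g$ put $m_j=\lfloor m/e_j\rfloor$, and define affine functions on $\sigma$ by
\[c_j(\mu)=|\mu|+m_j+1-\pair\mu{\delta_j},\qquad s_j(\mu)=m_j-n_j\pair\mu{\gamma_j}.\]
By Lemma \ref{coord}, $c_j$ is strictly increasing in the $i$-th coordinate if and only if $i\in I_j$. For $j\geq1$ we have $m_{j-1}=\lfloor m_j/n_j\rfloor$, $\gamma_j\geq n_{j-1}\gamma_{j-1}$ and $n_j\gamma_j\in M_{j-1}$. Therefore
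\begin{gather}
c_j-c_{j-1}=\Big(1-\frac1{n_j}\Big)s_j+\eta_j,\qquad\text{where }\ 0\leq\eta_j:=\frac{m_j}{n_j}-m_{j-1}\leq1-\frac1{n_j},\label{step}\\
s_j+1\leq n_j(s_{j-1}+1),\label{mono}\\
s_j(\mu)=\lfloor(m-l_j(\mu))/e_j\rfloor\qquad\text{if }\mu\in N_{j-1}.\label{floor}
\end{gather}

\begin{Lem}\label{max}
Let $\nu\in A_m$.
\begin{enumerate}
\item[(i)] If $s_j(\nu)>-1$, then $\nu\in N_j$.
\item[(ii)] $c(\nu)=\max_jc_j(\nu)$, and $j'(m,\nu)$ is the first index attaining the maximum.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p=j(m,\nu)$, so that $\nu\in N_p$ and $c(\nu)=c_p(\nu)$. For $j>p$ we have $s_j(\nu)\leq-1$, by \eqref{floor} for $j=p+1$ and then by \eqref{mono}. This proves (i), and by \eqref{step} it gives $c_j(\nu)\leq c_{j-1}(\nu)$ for $j>p$. For $1\leq j\leq p$, both $s_j(\nu)\geq0$ and $c_j(\nu)-c_{j-1}(\nu)$ are integers. By \eqref{step} the latter is zero if $s_j(\nu)=0$, and positive if $s_j(\nu)\geq1$, that is, if $l_j(\nu)+e_j\leq m$. This proves (ii).
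\end{proof}

\begin{proof}[Proof of Proposition \ref{num}]
(i) Let $q=j'(m,\mu)$. Since $0\neq\nu-\mu\in\tau_q$, Lemma \ref{max} gives $c(\mu)=c_q(\mu)<c_q(\nu)\leq c(\nu)$.

\smallskip
(ii) Extend $c$ to $\sigma$ as the continuous function $\max_jc_j$. Go from $\mu^0$ to $\nu$ along the broken line which raises the first coordinate to $\nu_1$, then the second to $\nu_2$, and so on. Let $\mu$ be the last real point of this line with $c(\mu)\leq c(\nu)-1$. Then $\mu\neq\nu$, and $c(\mu)=c(\nu)-1$ is an integer. We show that $\mu\in A_m$ and $\mu\prec\nu$.

Put $w=\nu-\mu$ and let $i$ be the first index with $w_i\neq0$. The line leaves $\mu$ in the $i$-th direction, and $\mu_k\in\Z$ for $k\neq i$. Let $q$ be the first index with $c_q(\mu)=c(\mu)$.

\emph{Step 1: $w\in\tau_q$.} Just after $\mu$ we have $c>c(\mu)$. So some $c_j$ with $c_j(\mu)=c(\mu)$ is strictly increasing in the $i$-th coordinate. Then $i\in I_j\subset I_q$, and $I_q$ is a final segment.

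\emph{Step 2: $\mu\in N_q$.} We have $s_q(\mu)>-1$. This is clear if $q=0$, and otherwise it follows from $c_q(\mu)>c_{q-1}(\mu)$ and \eqref{step}. By \eqref{mono}, $s_j(\mu)>-1$ for all $j\leq q$. If $j\leq q$ and $i\in K_j$, then $\pair w{\gamma_j}=0$, as $K_j$ is a final segment. So $s_j(\nu)=s_j(\mu)>-1$, and Lemma \ref{max}(i) gives
\[\nu\in N_j\qquad\text{and}\qquad\pair\mu{\gamma_j}=\pair\nu{\gamma_j}\in\Z.\]
This applies to every $j<q$, since then $I_q\subset K_j$. As $c_q(\mu)$ is an integer, we deduce
\begin{equation}\label{cong}
(n_q-1)\pair\mu{\gamma_q}\equiv\mu_i\pmod\Z.
\end{equation}
It is therefore enough to show that $\pair\mu{\gamma_q}\in\Z$, and we have just seen this when $i\in K_q$. Otherwise $q\geq1$, $\nu\in N_{q-1}$, $n_q\gamma_q^{(i)}=1$, and $n_q\gamma_q^{(k)}\in\{0,1\}$ for $k>i$. Hence
\[n_q\pair\mu{\gamma_q}\equiv-n_q\pair w{\gamma_q}\equiv-w_i\equiv\mu_i\pmod\Z,\]
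and we conclude by subtracting \eqref{cong}.

\emph{Step 3: $\mu\in A_m$.} Let $p\geq q$ be the last index such that $\mu\in N_p$ and $c_p(\mu)=c(\mu)$. Suppose $l_{p+1}(\mu)\leq m$. Then $s_{p+1}(\mu)\geq0$ by \eqref{floor}, while $c_{p+1}(\mu)\leq c_p(\mu)$. So \eqref{step} forces $s_{p+1}(\mu)=\eta_{p+1}=0$. This gives $c_{p+1}(\mu)=c(\mu)$ and $\pair\mu{\gamma_{p+1}}=m_p\in\Z$, contrary to the choice of $p$. Hence $j(m,\mu)\leq p$ and $\mu\in N_{j(m,\mu)}$. Since $\mu^0\leq\mu\leq\nu$, we get $\mu\in A_m$.

Now $q=j'(m,\mu)$ by Lemma \ref{max}(ii), and Step 1 says that $\mu\prec\nu$.

\smallskip
(iii) Suppose $\nu_i=m+1$. Replace this coordinate by $m$ to get a vector $\mu$ with the same support, so that $\mu\in\sigma_{Sing}$. Put $j=j(m,\mu)$ and $S=\sum_{k\,:\,\mu_k>0}n_j\gamma_j^{(k)}$. If $i\notin K_j$, then $S\geq n_j\gamma_j^{(i)}\geq1$ and
\[m\geq l_j(\mu)\geq e_j(m-1+S).\]
This forces $e_j=S=1$, hence $j=g$ and $\mu\in\sigma_{Reg,g}$, a contradiction. So $i\in K_j$. Then $l_j(\nu)=l_j(\mu)\leq m$, so $\nu\in N_j$, and therefore $\mu\in N_j$. Thus $\mu\in A_m$, and $\mu\prec\nu$ because $K_j\subset I_{j'(m,\mu)}$.
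\end{proof}

\end{document}
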